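\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\T{{\mathbb T}}
\def\e{\varepsilon}
\def\d{\delta}
\def\G{\Gamma}
\def\O{\Omega}
\def\ti{\tilde}
\def\Ot{\widetilde O}
\def\ba{{\mathbf a}}
\def\bb{{\mathbf b}}
\def\HH{{\mathcal H}}
\def\NN{{\mathcal N}}
\def\RR{{\mathcal R}}
\def\XX{{\mathcal X}}
\def\YY{{\mathcal Y}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sinc}{sinc}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\title[The Hochstadt--Lieberman theorem for general sets]
{The Hochstadt--Lieberman theorem for general sets and almost all potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

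\begin{abstract}
We consider the recovery of a Schr\"odinger operator on $[0,\pi]$ from its Dirichlet
spectrum and the values of its potential on a set $E$. Uniqueness holds for
$E=[0,\pi/2]$, but it can fail when $E$ consists of two intervals of total length
arbitrarily close to $\pi$. We prove that for a typical operator only the measure of $E$
matters. For almost every potential with respect to a Gaussian measure on $L^2$, every
open set of measure greater than $\pi/2$ gives uniqueness in all of $L^2$, and no closed
set of measure less than $\pi/2$ does. Outside the borderline case, this solves the
three-interval and multiple-interval problems of Makarov and Poltoratski for almost all
operators. The main tool is an uncertainty principle for products with a random sequence.
\end{abstract}

\maketitle

\section{Introduction}

Mixed spectral problems ask how much of a differential operator must be known in advance
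for one spectrum to supply the rest. They are close to the Uncertainty Principle in
Harmonic Analysis: after a suitable transform, agreement of two potentials on an interval
becomes a gap in a Fourier spectrum. Here we use this link to treat potentials known on a
set of arbitrary shape.

Our operator is given by the equation
\begin{equation}\label{eq}
-u''+qu=k^2u
\end{equation}
on $[0,\pi]$, with Dirichlet boundary conditions and a real potential $q\in L^2$. We say
that a set $E\subset[0,\pi]$ \emph{determines} $q$ if no other real $L^2$-potential has
the same Dirichlet spectrum and equals $q$ a.e.\ on $E$.

Borg \cite{Borg} showed that a potential is determined by two spectra. Hochstadt and
Lieberman \cite{HL} found that one of the two can be traded for half of the potential:
the set $[0,\pi/2]$ determines every $q$. For $E=[0,a]$ the exchange between direct and
spectral data is now well understood, through the work of del Rio, Gesztesy and Simon
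\cite{DGS,GS} and of Horv\'ath \cite{Hor}, who reduced it to the Beurling--Malliavin
problem \cite{BM}. These results suggest that one spectrum carries half of the
information about $q$, so that any set of measure greater than $\pi/2$ should provide the
other half.

Taken literally, this is false. Gesztesy and Simon \cite{GS} observed that if $q$ is
symmetric about $\pi/2$ on $E=[0,a]\cup[\pi-a,\pi]$, then $q(x)$ and $q(\pi-x)$ have the
same data, however close $a$ is to $\pi/2$. Makarov and Poltoratski \cite{MP} (see also
\cite{MPZ}) parametrized all indeterminate pairs in this three-interval problem. They
also proved uniqueness for operators whose spectral measure is extremely close to that of
an even operator. They asked which operators have the uniqueness property, and named the
passage to general subsets as the final aim of the subject. The other uniqueness theorems
that we know for sets not containing $[0,\pi/2]$ or $[\pi/2,\pi]$ use additional spectral
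data, as in \cite{GW}.

We show that the rule of one half is true for almost every operator. Let $q$ be the
random Fourier series \eqref{rand} below, whose law is a Gaussian measure with full
support in $L^2$. Theorems \ref{T1} and \ref{T2} say that with probability one
\begin{itemize}
\item \emph{every open set $E$ with $|E|>\pi/2$ determines $q$;}
\item \emph{no closed set $E$ with $|E|<\pi/2$ determines $q$.}
\end{itemize}
The set may have any number of components and need not reach the endpoints. The competing
potential is an arbitrary element of $L^2$. The first statement holds for every translate
of the measure, so uniqueness is prevalent in $L^2$ in the sense of \cite{Chr,HSY}. We do
not treat the case $|E|=\pi/2$.

The threshold arises as follows. Put $E'=\pi-E$, $B=E\cap E'$ and
$S=[0,\pi]\setminus(E\cup E')$. To first order the eigenvalues see only the even part of
the potential, and so they leave free an odd perturbation supported on $S$. Let $f$ and
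$g$ be the Fourier coefficients of this perturbation and of the odd part of $q$. To second
order, the product $f\cdot(g+f/2)$ must have a spectral gap on $B$. A quadratic relation
of this kind, written in terms of norming constants, appears in \cite{MP}. Per unit of
frequency we thus have $|B|$ equations for $|S|$ unknowns, and $|B|-|S|=2|E|-\pi$. When
$g$ is random this count is decisive.

That slightly more equations than unknowns identify a typical point is a familiar idea in
analog compression and embedding theory \cite{WV,BGS}. Our way of combining nets with
small ball estimates comes from random matrix theory, see \cite{RV}, and our use of
multipliers of small type comes from Beurling--Malliavin theory \cite{Koo}. The main
difficulty here is that the difference of two transfer matrices may be far smaller than
any term of an asymptotic expansion. All errors must therefore be controlled by that
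difference itself.

The contents of the paper are as follows.
\begin{itemize}
\item Section \ref{S2} introduces the random potential and the transfer matrices.
\item Section \ref{S3} contains the uncertainty principle for random products and a
multiplier lemma.
\item In Section \ref{S41} we state the main theorems. Sections \ref{S42}--\ref{S44} prove
uniqueness, and Section \ref{S45} proves non-uniqueness.
\item Section \ref{S5} discusses the exceptional potentials and some open problems.
\end{itemize}

\section{Transfer matrices and their Fourier spectra}\label{S2}

\subsection{The operator and the random potential}

Let $\Delta(k)=u(\pi,k)$, where $u$ solves \eqref{eq} with $u(0)=0$, $u'(0)=1$. We use two
classical facts \cite{PT,Mar}. First, $q$ and $\ti q$ have the same Dirichlet spectrum if
and only if $\Delta=\ti\Delta$, and then $\int q=\int\ti q$. Second, the potential on an
interval is determined by the Weyl function of that interval, and hence by its transfer
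matrix.

Put $\G=\Z+\frac12$ and $\hat q(k)=\int_0^\pi q(x)e^{2ikx}dx$. The functions $\cos2kx$ and
$\sin 2kx$, $0<k\in\G$, form an orthogonal basis of $L^2(0,\pi)$. For a real $q_0\in L^2$
let $\mu$ be the law of
\begin{equation}\label{rand}
q(x)=q_0(x)+\sum_{0<k\in\G}\frac{\xi_k\cos 2kx+\xi_k'\sin 2kx}{\sqrt k\,\log(k+2)},
\end{equation}
where $\xi_k,\xi_k'$ are independent standard Gaussian variables.

\subsection{Fourier spectra}

From now on the \emph{spectrum} of a tempered function $F(k)=\int e^{2ikx}d\nu(x)$ means
the support of the distribution $\nu$. The spectrum of a sequence on $\G$ lies in
$\T=\R/\pi\Z$. Complex conjugation replaces a spectrum $K\subset\T$ by $K'=\pi-K$. We call
$K$ symmetric if $K=K'$. Let $\Pi_V$ be the orthogonal projection of $l^2(\G)$ onto the
sequences with spectrum in $V$. Its diagonal entries equal $|V|/\pi$, and it is a real
operator when $V$ is symmetric.

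A \emph{filter} is a convolution with a summable kernel, and $\|\cdot\|$ is the supremum
norm. We use Bernstein's inequality and the following sampling property. If a bounded
function has spectrum in an interval of fixed length less than $\pi$, then its norm on
$\R$ is comparable to its norm on $\G$ and to its norm on $\Z$.

\subsection{Transfer matrices}

Let $E$ be a finite union of closed intervals. We denote its components by $I$ and the
components of its complement by $J$. Both are called \emph{pieces}. They are ordered from
left to right, and $j$ stands for any piece.

Write $u=c_+e^{ikx}+c_-e^{-ikx}$, $u'=ik(c_+e^{ikx}-c_-e^{-ikx})$. Then \eqref{eq} becomes
$$
\begin{pmatrix}c_+\\ c_-\end{pmatrix}'=\frac q{2ik}
\begin{pmatrix}1&e^{-2ikx}\\ -e^{2ikx}&-1\end{pmatrix}
\begin{pmatrix}c_+\\ c_-\end{pmatrix}.
$$
For real $k\ne0$ the transfer matrix of this system over $j$ is
$$
\begin{pmatrix}a_j&\bar b_j\\ b_j&\bar a_j\end{pmatrix},\qquad |a_j|^2=1+|b_j|^2 .
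$$
The bar can be read as $k\mapsto-k$, and in that form our formulas hold for complex
potentials too. The functions $k(a_j-1)$ and $kb_j$ are entire and bounded on $\R$. The
Picard series shows that their spectra lie in $[-|j|,0]$ and in $j$ respectively, and that
\begin{equation}\label{ab}
a_j=1+\frac{Q_j}{2ik}+O(k^{-2}),\qquad b_j=\frac{i\hat q_j(k)}{2k}+O(k^{-2}).
\end{equation}
Here $q_j=q1_j$ and $Q_j=\int q_j$, and the constants depend only on $\|q\|_1$.

The entries $a,b$ for a union of consecutive pieces are found by multiplying the matrices.
In particular
\begin{equation}\label{prod}
b=\sum_jA_jb_j+\dots,\qquad
A_j=\prod_{n<j}a_n\prod_{n>j}\bar a_n=1+\frac{\kappa_j}{ik}+O(k^{-2}),
\end{equation}
where $2\kappa_j=\sum_{n<j}Q_n-\sum_{n>j}Q_n$. The dots denote finitely many products of
entries, each containing at least three off-diagonal entries.

For two potentials $q,\ti q$ and any quantity $F$ we write
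$$\d F=\ti F-F,\qquad \av F=(\ti F+F)/2,\qquad \alpha_j=\d a_j,\qquad\beta_j=\d b_j .$$
Thus $\d(FG)=\av F\d G+\av G\d F$. Subtracting the same constant from both potentials, we
always assume $\int q=\int\ti q=0$. For the whole interval we then have $a=1+O(k^{-2})$
and $k\Delta=\im(e^{i\pi k}a+e^{-i\pi k}b)$. Together with $|a|^2=1+|b|^2$ this gives
\begin{equation}\label{basic}
\begin{gathered}
\re\d a=\re(\bar b\,\d b)+\tfrac12|\d b|^2+O(k^{-4}),\\
k\,\d\Delta=\pm\re(\d a-\d b)\quad\text{on }\G .
\end{gathered}
\end{equation}

\subsection{High frequencies}

Let $N$ be a large power of $2$, and put
$$\ell=\log N,\qquad L=\ell^{2/3},\qquad \e=e^{-L},\qquad \tau=N^{-3/2}\ell^{-2}.$$
Note that $\e$ is smaller than any power of $1/\ell$ and larger than any power of $1/N$.
We write $X\lesssim Y$ or $X=\Ot(Y)$ if $|X|\le\ell^CY$ for large $N$. The exponent $C$
does not depend on the potentials, although the meaning of ``large'' may. A quantity is
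\emph{negligible} if it is $O(N^{-A})$ for every $A$.

A point $k\in[N/4,4N]$ is \emph{bad} if $|\hat q_j(k)|$ or $|\hat{\ti q}_j(k)|$ exceeds
$N^{-1/2}\ell^5$ for some piece $j$. By the Plancherel--P\'olya inequality, the bad points
meet only $O(N\ell^{-10})$ of the intervals $[n,n+1]$. A point $k_0\in[N/3,3N]$ is
\emph{regular} if there are no bad points \emph{near} it, that is, within distance
$\ell^5$. Near a regular point we have, for both potentials,
\begin{equation}\label{good}
b_j=\Ot(\tau),\qquad b=\sum_j\Big(1+\frac{\kappa_j}{ik}\Big)b_j+\Ot(\tau N^{-2}).
\end{equation}
We also set
$$z(k)=\frac{i\hat q(k)}{2k\tau},$$
with $q$ taken from \eqref{rand} before its mean is subtracted. Near a regular point
$z=\Ot(1)$, and the sum of $b_j$ over all pieces equals $\tau z+\Ot(N^{-2})$.

Fix a regular point, called the \emph{center}. A function or a sequence is of \emph{class}
$K$ if, for every $A$, it differs near the center by $O(N^{-A})$ from one that is bounded
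by a power of $N+|k|$ and has spectrum in an $o(1)$-neighborhood of $K$. Classes add under
multiplication. The function $1/k$ is of class $\{0\}$, as its Taylor polynomials show.
Hence $b_j$ is of class $j$. For sequences on $\G$ and an arc $\O\subset\T$, the notation
$$x\equiv y+\Ot(\epsilon)\quad\text{on }\O$$
means that near the center $x-y$ is a sequence of class $\T\setminus\O$ plus
$\Ot(\epsilon)$.

\section{Gaps, Gaussian sequences and multipliers}\label{S3}

An event has \emph{overwhelming} probability if it fails with probability at most
$e^{-cL^2}$ for some $c>0$ and all large $N$. An intersection of $e^{o(L^2)}$ such events,
with a common $c$, is again overwhelming. Note that $N=e^{o(L^2)}$. By the Borel--Cantelli
lemma, overwhelming events almost surely occur for all large $N$.

In this section $W\subset\G$ has $O(L)$ points, and $g_k$, $k\in W$, are independent
centered real Gaussian variables of variance $1/4$. Elements of $\R^W$ are extended to
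$\G$ by zero.

\subsection{A determinant inequality}

\begin{lemma}\label{Ldet}
Let $V\subset\T$ be symmetric and measurable, $v=|V|/\pi$, and $f\in\R^W$. Then
$$\det(1+\Pi_Vf^2\Pi_V)\ge\prod_k(1+f_k^2)^v .$$
Moreover, for every $y\in l^2$ and $\epsilon>0$,
$$\mathbb P\big(\|\Pi_V(fg)-y\|_2\le\epsilon\big)\le
2\prod_k\Big(1+\frac{f_k^2}{4\epsilon^2}\Big)^{-v/2}.$$
\end{lemma}

\begin{proof}
The first inequality is of Szeg\H o's type. Take an orthonormal basis $e_n$ of the range
of $\Pi_V$ consisting of eigenvectors of $\Pi_Vf^2\Pi_V$. By concavity,
$\log(1+(f^2e_n,e_n))\ge(\log(1+f^2)e_n,e_n)$. Now sum over $n$. For the second inequality,
let $\mathcal Ag=\Pi_V(fg)$. The probability is at most
$$e^{1/2}\,\mathbb E\,e^{-\|\mathcal Ag-y\|_2^2/2\epsilon^2}
\le2\det(1+\mathcal A\mathcal A^*/4\epsilon^2)^{-1/2},$$
and the first inequality applies.
\end{proof}

\subsection{Products with a spectral gap}

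We need the Tur\'an--Nazarov inequality \cite{Naz}: if a trigonometric polynomial $p$ has
$n$ terms and $V\subset\T$ is measurable, then the sum of the moduli of the coefficients
of $p$ is at most $(C/|V|)^{n-1}\sup_V|p|$.

\begin{lemma}\label{Lmain}
Let $U,V\subset\T$ be disjoint symmetric measurable sets with $|U|<|V|$, and let
$\epsilon$ be a fixed positive power of $\e$. Let $h,\omega\in\R^W$ and a real
$f_0\in l^2$ be non-random, with $h=\Ot(1)$ and $\Pi_Vf_0=0$. With overwhelming
probability, every $f\in\R^W$ satisfying
\begin{gather}
\|f\|+\|\omega f\|\lesssim1,\qquad
\|\Pi_{\T\setminus U}(f-f_0)\|_2\lesssim\epsilon,\label{h1}\\
\|\Pi_V\big(f\cdot(g+h+\omega f)\big)\|_2\lesssim\epsilon\label{h2}
\end{gather}
has $\|f\|\le\epsilon^{1/4}$. The estimate is uniform in $W,h,\omega,f_0$.
\end{lemma}

\begin{proof}
Put $u=|U|/\pi$ and $v=|V|/\pi$. Consider the vectors $f$ that satisfy \eqref{h1} and
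$\|f\|>\epsilon^{1/4}$. For each $k\in W$ let $t_k$ be the least of the numbers
$\epsilon,2\epsilon,4\epsilon,\dots$ that is at least $|f_k|$. There are only
$e^{O(L\log\ell)}=e^{o(L^2)}$ possible profiles $t$. Fix one that occurs, let
$\mathcal F$ be the set of our vectors with this profile, and put
$$\HH=\sum_{k\in W}\log(t_k/\epsilon).$$

We claim that $\HH\ge cL^2$. Take $f\in\mathcal F$, and let $p$ be the trigonometric
polynomial formed from the $n$ coordinates with $|f_k|>\epsilon^{1/2}$. Since
$\|\Pi_Vf\|_2\lesssim\epsilon$, we have $|p|\lesssim\epsilon^{1/2}$ on half of $V$. The
Tur\'an--Nazarov inequality gives $\epsilon^{1/4}\lesssim C^n\epsilon^{1/2}$. Thus
$n\ge c'L$, and the claim follows.

Next take a maximal $\epsilon$-separated subset of $\mathcal F$ in the supremum norm. The
open cubes of side $\epsilon$ centered at its points are disjoint, and they lie in a
translate of the ellipsoid
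$$\{x\in\R^W:\ \|x/t\|_2^2+\epsilon^{-2}\|\Pi_{\T\setminus U}x\|_2^2\le\ell^C\}.$$
By Lemma \ref{Ldet}, the volume of this ellipsoid is at most
$$e^{o(L^2)}\prod t_k\cdot
\det(1+\epsilon^{-2}\Pi_{\T\setminus U}t^2\Pi_{\T\setminus U})^{-1/2}
\le e^{o(L^2)}\epsilon^{\#W}e^{u\HH}.$$
Hence the separated set has at most $e^{u\HH+o(L^2)}$ points.

With overwhelming probability $\|g\|\le\ell$. In that case, if some $f\in\mathcal F$
satisfies \eqref{h2}, then so does a point $f^*$ of the separated set, with a larger power
of $\ell$. Indeed, the two products differ by $(f-f^*)(g+h+\omega f+\omega f^*)$. For a
fixed $f^*$, Lemma \ref{Ldet} bounds the probability of \eqref{h2} by
$e^{-v\HH+o(L^2)}$. The total over all points and profiles is at most
$e^{-(v-u)cL^2+o(L^2)}$.
\end{proof}

\subsection{Cutoffs and slow functions}

Fix a small $\eta>0$. For an arc $\O$ let $\O^1$ and $\O^2$ be the arcs obtained by
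removing length $\eta$ and $2\eta$ from each end. Given a center $k_0$, put
$n=\lceil20L\rceil$, $\sinc t=\sin t/t$, and
$$\chi_0(k)=\Big(\sinc\frac{k-k_0}{\ell^4}\Big)^{\lceil\ell^2\rceil},\qquad
\chi(k)=\chi_0(k)\Big(\sinc\frac{\eta(k-k_0)}n\Big)^n .$$
The spectrum of $\chi_0$ lies in $[-\ell^{-2},\ell^{-2}]$, and that of $\chi$ in
$[-2\eta/3,2\eta/3]$. Outside the $\ell^5$-neighborhood of $k_0$, the function $\chi_0$ is
negligible even after multiplication by a power of $N+|k|$. From now on
$$W=\{k\in\G:\ |k-k_0|\le2n/\eta\},\qquad x^W=1_W\chi x .$$
We have $\chi>0$ on $W$, and the $l^2$-norm of $\chi$ off $W$ is at most $\e^{10}$. For
each $\sigma>0$ there is $c>0$ such that $\chi\ge\e^\sigma$ for $|k-k_0|\le cL$.

These properties give the following rule. If $x=\Ot(1)$ near the center and
$x\equiv\Ot(\epsilon)$ on $\O$, then
\begin{equation}\label{cut}
\|\Pi_{\O^1}x^W\|_2\lesssim\epsilon+\e^{10}.
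\end{equation}

A real function $\varphi=\Ot(1)$ on $\R$ is \emph{slow} if its spectrum lies in
$[-3/\ell,3/\ell]$. Bernstein's inequality has two consequences for such functions.
\begin{itemize}
\item[(S1)] If $k_0\in\G$ almost maximizes $|\varphi|$, then $|\varphi|\ge\|\varphi\|/2$
on $W$.
\item[(S2)] The restrictions of slow functions to $W$ have an $\e^{10}$-net with
$e^{o(L^2)}$ elements.
\end{itemize}
For (S2), note that the Taylor polynomial of degree $n$ approximates $\varphi$ on $W$
within $\Ot((CL/\ell)^n)$. Hence $O(L/\log\ell)$ coefficients suffice.

\subsection{A multiplier lemma}

\begin{lemma}\label{Lmult}
Let $F_1,\dots,F_p$ be bounded functions with spectra in $[-\pi,\pi]$, not all zero. For
infinitely many $N$ there are a bounded real function $m$ with spectrum in
$[-1/\ell,1/\ell]$, and a point $k_*\in[N/2,5N/2]$ at distance more than $3\ell^5$ from
the bad points, with the following property. The number $Y=\max_n\|mF_n\|$ is positive,
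and all $mF_n/Y$ are negligible for $|k-k_*|\ge\ell^5$.
\end{lemma}

\begin{proof}
Let $F_1\ne0$. Then $\int\log_-|F_1|/(1+k^2)\,dk<\infty$, see \cite{Koo}. Since
$\sum1/\ell$ diverges over dyadic $N$, the mean of $\log_-|F_1|$ over $[N,2N]$ is
$o(N/\ell)$ along a subsequence.

Let $m_0(k)=\prod\cos(\pi k/2t)$, where $t$ runs over the points of
$\frac1{100}\Z\cap[N/4,4N]$ within $4\ell^5$ of a bad point. There are $O(N\ell^{-5})$
factors. So $m_0$ has type $O(\ell^{-5})$, and the mean of $\log_-|m_0|$ over $[N,2N]$ is
$O(N\ell^{-5})$. Choose $k_1\in[N,2N]$ with $|m_0F_1(k_1)|\ge e^{-o(N/\ell)}$, and put
$$m_1(k)=\Big(\sinc\frac{4(k-k_1)}N\Big)^{\lfloor N/10\ell\rfloor}.$$
For $|k-k_1|\ge N/2$ we have $|m_1|\le e^{-cN/\ell}$. Therefore $\max_n|m_0m_1F_n|$
attains its maximum at a point $k_*$ with $|k_*-k_1|\le N/2$. The functions $m_0m_1F_n$
have type less than $8$, so by Bernstein's inequality $k_*$ is not within $1/100$ of a
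zero of $m_0$. Take $m=m_0m_1\chi_0$, with $\chi_0$ centered at $k_*$.
\end{proof}

\section{The mixed spectral problem on general sets}

\subsection{The main theorems}\label{S41}

\begin{theorem}\label{T1}
Let $q_0\in L^2$ be arbitrary. Then $\mu$-almost every $q$ is determined by every open set
$E\subset[0,\pi]$ with $|E|>\pi/2$.
\end{theorem}

\begin{theorem}\label{T2}
Suppose that $\hat q_0(k)=O(|k|^{-1/2})$ on $\G$, for instance that $q_0$ has bounded
variation. Then $\mu$-almost every $q$ is determined by no closed set $E\subset[0,\pi]$
with $|E|<\pi/2$.
\end{theorem}

\begin{corollary}
Let $q_0$ be as in Theorem \ref{T2}, and let $E$ be a finite union of intervals or, more
generally, a set whose boundary has measure zero. The probability that $E$ determines $q$
equals $1$ if $|E|>\pi/2$ and equals $0$ if $|E|<\pi/2$.
\end{corollary}

Divide $[0,\pi]$ into an even number of equal closed \emph{cells} $\O$. In Theorem
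\ref{T1} we may shrink $E$ to a union of cells that avoids the endpoints. In Theorem
\ref{T2} we may enlarge it to a union of cells that contains them. There are countably
many such sets, so it suffices to treat one. We are free to subdivide the cells. Ignoring
finitely many points, put
$$B=E\cap E',\qquad S=\T\setminus(E\cup E'),\qquad\text{so that}\quad|B|-|S|=2|E|-\pi .$$
We say that $I$ \emph{meets} $B$ if it contains a cell of $B$. We may assume that it then
contains at least two.

The variables $z(k)$, $k\in\G\cap[N/4,4N]$, are independent complex Gaussians, circularly
symmetric about their means, with variance at least $1$. After enlarging the probability
space we can write $z=\zeta+h$ on this block. Here $\zeta$ is a sequence of independent
standard complex Gaussians on all of $\G$, and $h$ is independent of $\zeta$.

Let $H$ be a union of cells containing exactly one cell from each pair $\O,\O'$. The
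sequence $\zeta$ is the Fourier transform of white noise on $\T$. So
$\zeta=\zeta_H+\zeta_{H'}$, with independent stationary summands whose spectra lie in $H$
and $H'$. Put
$$g=\im\zeta_H,\qquad z'=\zeta_{H'}+h .$$
The spectral density of $g$ is constant. Hence the $g_k$ are independent, of variance
$1/4$, and independent of $z'$. With overwhelming probability
$|\zeta_H(k)|\le\ell+\log(2+|k|)$ for all $k$, and then $z'=\Ot(1)$ near regular points.
Since $\zeta_H-2ig=\bar\zeta_H$ has spectrum in $H'$, we obtain
\begin{equation}\label{split}
\im z=g+\im z',\qquad
\begin{cases}
z\equiv2ig+z',\quad\bar z\equiv\bar z'&\text{on cells of }H,\\
z\equiv z'&\text{on cells of }H'.
\end{cases}
\end{equation}
These congruences may be multiplied by slow functions. We apply Lemmas \ref{Ldet} and
\ref{Lmain} conditionally on $z'$, at all centers in $\G\cap[N/3,3N]$ where $z'=\Ot(1)$ on
$W$. The resulting events do not involve $\ti q$.

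\begin{lemma}\label{Lslow}
Let $\epsilon=\e^\sigma$ with $0<\sigma\le1$. With overwhelming probability the following
holds at every regular center in $\G$. If $\varphi,\psi$ are slow and
$\varphi z+\psi\bar z\equiv\Ot(\epsilon)$ on some cell, then
$\min_W|\varphi|\le\epsilon^{1/4}$.
\end{lemma}

\begin{proof}
Choose $H$ containing the cell $\O$ in question. By \eqref{split} and \eqref{cut},
$$\|\Pi_{\O^1}(2i\varphi^Wg+(\varphi z'+\psi\bar z')^W)\|_2\lesssim\epsilon .$$
Replace $\varphi,\psi$ by points of the net (S2). As $\varphi^Wg$ is real, this prescribes
its projection onto $\O^1\cup(\O^1)'$ up to $\Ot(\epsilon)$. If
$\min_W|\varphi|>\epsilon^{1/4}$, then $|\varphi^W|\ge\epsilon^{1/2}/2$ at $cL$ points. By
Lemma \ref{Ldet} the probability is then at most $e^{-c'L^2}$ for each point of the net.
\end{proof}

\subsection{A first bound}\label{S42}

In Sections \ref{S42}--\ref{S44} we have $E\subset(0,\pi)$ and $|E|>\pi/2$. A
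\emph{competitor} is a potential $\ti q$ with $\ti\Delta=\Delta$ and $\ti q=q$ on $E$. For
$n=1,2$ put
$$U_n=\T\setminus\bigcup_{\O\subset E\cup E'}\O^n,\qquad V_n=\bigcup_{\O\subset B}\O^n .$$
Since $|S|<|B|$, we can fix $\eta$ so small that $|U_n|<|V_n|$. For a cell $\O\subset B$
we denote by $I$ and $I^*$ the components of $E$ that contain $\O$ and $\O'$.

\begin{proposition}\label{P1}
Almost surely, every competitor satisfies $|\sum_j\beta_j|\lesssim\tau\e^2$ at all regular
points of $\G$.
\end{proposition}

\begin{proof}
Here $a,b,\kappa_j$ refer to the whole interval. Near a regular center, \eqref{basic} and
\eqref{good} give on $\G$
\begin{gather}
\re\d b=\re(\bar b\,\d b)+\tfrac12|\d b|^2+O(N^{-4})=\Ot(\tau^2),\label{p1}\\
\d b=\sum_J(\text{class }J)+\sum_I\frac{\d\kappa_I}{ik}\,b_I+\Ot(\tau N^{-2}).\label{p2}
\end{gather}
On a cell $\O\subset B$ we have $b_I\equiv\tau z+\Ot(N^{-2})$ and
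$\bar b_{I^*}\equiv\tau\bar z+\Ot(N^{-2})$. Taking the real part of \eqref{p2}, we get
$$\d\kappa_I\,z-\d\kappa_{I^*}\bar z\equiv\Ot(N^{-1/2})\quad\text{on }\O .$$
Regular points exist for all large $N$, so Lemma \ref{Lslow} gives
$|\d\kappa_I|\le\e^{1/4}\to0$. Thus $\d\kappa_I=0$ whenever $I$ meets $B$.

Let $f=\tau^{-1}\im\d b=\Ot(1)$, so that $\d b=i\tau f+\Ot(\tau^2)$. By \eqref{p2},
$f\equiv\Ot(1/N)$ on the cells of $E$. As $f$ is real, the same holds on the cells of
$E'$. On the cells of $B$ we now have $\re\d b\equiv\Ot(\tau N^{-2})$, and \eqref{p1}
turns this into
$$f\cdot(\im z+f/2)\equiv\Ot(N^{-1/2}).$$
By \eqref{cut}, Lemma \ref{Lmain} applies to $f^W$ with the sets $U_1,V_1$ and with
$f_0=0$, $h=\im z'$, $\omega=1/(2\chi)$, $\epsilon=\e^8$. Hence $|f|\le\e^2$ at the center.
It remains to note that $\d b=\sum\beta_j+\Ot(N^{-2})$.
\end{proof}

\subsection{Reduction to a linear system}\label{S43}

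Fix a component $I_0$ that meets $B$. Given functions $\theta_I$, put $\varphi_I=\theta_I$
if $I$ meets $B$, and $\varphi_I=\tau\theta_I$ otherwise.

\begin{proposition}\label{P2}
Let a competitor $\ti q\ne q$ satisfy the conclusion of Proposition \ref{P1}. Then for
infinitely many $N$ there are a real sequence $f=\Ot(1)$ on $\G$ and functions $\theta_I$
with the following properties.
\begin{itemize}
\item[(i)] The functions $\varphi_I$ are slow, $\varphi_{I_0}=0$, and
$1\lesssim\|f\|+\max\|\varphi_I\|$. All of $f,\varphi_I$ are negligible outside an
interval of regular points.
\item[(ii)] At every regular center, $f\equiv\tau\theta_Iz+\Ot(\e^2)$ on each cell
$\O\subset I$.
\item[(iii)] At every regular center,
$f\im z\equiv\frac i2(\theta_Iz-\theta_{I^*}\bar z)+\Ot(\e^2)$ on each cell $\O\subset B$.
\end{itemize}
\end{proposition}

\begin{proof}
\emph{Step 1: the end pieces.} Let $J_-$ and $J_+$ be the first and the last piece, and
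let $\lambda<\pi/2$ be the larger of their lengths. We mark their entries by the signs
$\pm$. In this proof $a,b,A_j,\kappa_j$ refer to the union of all other pieces, and $j,J$
range over those pieces only. Put
\begin{gather*}
Z_-=a_--\bar b_-,\qquad Z_+=a_++e^{-2\pi ik}b_+,\\
P=Z_-Z_+,\qquad R=Z_-\bar Z_+,\qquad\ba=Pa,\qquad\bb=Rb .
\end{gather*}
The functions $Z_\pm$ are entire and bounded on $\R$, with spectra in $[-|J_\pm|,0]$. They
encode the Dirichlet solutions on the end pieces. For example, $Z_-=e^{-ikx}(u'+iku)$ at
the right end of $J_-$. Multiplying the transfer matrices, we find for real $k$
\begin{equation}\label{ends}
k\Delta=\im(e^{i\pi k}\ba+e^{-i\pi k}\bb),\qquad|\ba|^2=|\bb|^2+|R|^2 .
\end{equation}
Thus $\re\d\ba=\re\d\bb$ on $\G$, and $\im\d\ba=-\im\d\bb$ on $\Z$.

The functions $\alpha_J,\beta_J,\d R,\d\ba$ do not all vanish. Otherwise $\d P=0$ as well.
The ratios $Z_-/\bar Z_-=P/\bar R$ and $Z_+/\bar Z_+=P/R$ would then give the same Weyl
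functions on $J_\pm$ for both potentials, and we would have $\ti q=q$.

Apply Lemma \ref{Lmult} to these functions multiplied by $k$, and absorb the factor $k$
into $m$. Let $Y$ be the largest norm among $m\alpha_J$, $m\beta_J$, $m\d R$, $m\d\ba$. We
call $|k-k_*|\le2\ell^5$ the \emph{window}. All its points are regular.

\smallskip
\emph{Step 2: normalization.} Let $\Lambda$ be a real even filter whose symbol equals $1$
on $[-2/\ell,2/\ell]$ and $0$ off $[-3/\ell,3/\ell]$. We choose its kernel with
$L^1$-norm $\Ot(1)$ and negligible tails beyond distance $\ell^5$; a $\sinc$ function
times a suitable power of another one will do. Define
\begin{gather*}
u_J=m\alpha_J\Big(1-\frac{\av{Q_J}}{2ik_*}\Big),\qquad t_J=\Lambda\im u_J,\\
\theta_j=\rho+\sum_{J<j}t_J-\sum_{J>j}t_J,\qquad r=m\d R-i\rho\av R,
\end{gather*}
where the real function $\rho$ is chosen so that $\theta_{I_0}=0$. The spectrum of $r$
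lies in an $o(1)$-neighborhood of $[-|J_-|,|J_+|]$. Let $X$ be the largest of the numbers
\begin{equation}\label{X}
\|m\beta_J\|,\quad\tau\|m\alpha_J\|,\quad\|r\|,\quad\|m\d\ba\|,\quad
\|\theta_I\|\ \ (I\text{ meets }B).
\end{equation}
Then $\tau Y\lesssim X\lesssim Y$, and we rescale $m$ to make $X=1$. In particular
$t_J,\rho=\Ot(1/\tau)$. All functions just defined are negligible off the window. In the
estimates below recall that $N^{-2}/\tau=\Ot(N^{-1/2})$.

From $|a_J|^2=1+|b_J|^2$ we get $\re(\av{\bar a_J}\alpha_J)=\re(\av{\bar b_J}\beta_J)$.
By \eqref{ab} it follows that $\re u_J=\Ot(N^{-1/2})$ on $\R$. The spectrum of $u_J$ lies
to the left of $1/\ell$, and that of $\bar u_J$ to the right of $-1/\ell$. Therefore
$u_J-\Lambda u_J$ is obtained from $2\re u_J$ by a filter of norm $\Ot(1)$. Thus
$u_J=it_J+\Ot(N^{-1/2})$, or
\begin{equation}\label{alpha}
m\alpha_J=i\av{a_J}t_J+\Ot(N^{-1/2})\quad\text{on the window.}
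\end{equation}

\smallskip
\emph{Step 3: the variation of $\bb$.} For any product,
$\d\prod x_n=\sum_n\d x_n\prod_{l\ne n}\av{x_l}$ up to terms at least cubic in the
differences. Since $\alpha_J=O(1/N)$, \eqref{alpha} yields
$$m\d A_j=i(\theta_j-\rho)\Big(1+\frac{\av{\kappa_j}}{ik}\Big)+\Ot(N^{-1/2}).$$
The terms omitted in \eqref{prod} contribute $\Ot(\tau^2)$ to $m\d b$. Put
$D=m\d b+i\rho\av b$. Using \eqref{good} for $\av b$, we obtain on the window
\begin{equation}\label{D}
D=\sum_JF_J+\sum_Ii\theta_I\Big(1+\frac{\av{\kappa_I}}{ik}\Big)b_I+\Ot(N^{-2}).
\end{equation}
Here $F_J$ is of class $J$, and $F_J=m\beta_J+\Ot(N^{-1}+\tau\max\|t_{J_1}\|)$, the maximum
being taken over all $J_1$. In particular $D=\Ot(1)$. By the definitions of $D$ and $r$,
\begin{equation}\label{bb}
m\d\bb=\av RD+r\av b .
\end{equation}

\smallskip
\emph{Step 4: the equations.} Since $\rho$ is real, the second identity in \eqref{ends}
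gives
\begin{equation}\label{det}
\re(\av{\bar\ba}\,m\d\ba)=\re(\av{\bar\bb}\,m\d\bb)+\re(\av{\bar R}\,r).
\end{equation}
Hence
\begin{equation}\label{aa}
\re m\d\ba=\re r+\Ot(1/N)\quad\text{on }\R .
\end{equation}
The spectrum of $m\d\ba$ lies to the left of $1/\ell$. Filtering \eqref{aa} as in Step 2,
we see that, up to $\Ot(1/N)$, it lies in an $o(1)$-neighborhood of $[-\lambda,0]$.

Let $e=b_-+b_+$. Since $\int q=0$ and $e^{-2\pi ik}=-1$ on $\G$, we have there
$$\av R=1+\frac p{ik}-\av{\bar e}+\Ot(N^{-2}),\qquad
\av\ba=1-\av{\bar b_-+b_+}+\Ot(N^{-2}),$$
with a real constant $p$. The sum $\bar b_-+b_+$ is of class $[-\lambda,0]$ modulo $\pi$.
So $(\av{\bar\ba}-1)m\d\ba$ is of class $[-\lambda,\lambda]$ up to $\Ot(N^{-2})$. The same
is true of $r$. As $B\subset[\lambda,\pi-\lambda]$, formulas \eqref{bb} and \eqref{det}
give, on every cell of $B$,
\begin{align*}
\re m\d\bb&\equiv\re\Big(\Big(1+\frac p{ik}\Big)D-\av{\bar e}D+r\av b\Big)+\Ot(N^{-2}),\\
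\re m\d\ba&\equiv\re\big(\av{\bar b}D-\av er\big)+\Ot(N^{-2}).
\end{align*}
The left sides are equal on $\G$. Hence, with $d=D-\bar r$,
\begin{equation}\label{key}
\re\Big(\Big(1+\frac p{ik}\Big)D\Big)\equiv
\re\big(\av{\bar b+\bar e}\,d\big)+\Ot(N^{-2})\quad\text{on cells of }B .
\end{equation}

By \eqref{bb} and \eqref{aa}, $\re d=\Ot(1/N)$ on $\G$. Put $f=\im d$. On a cell
$\O\subset I$, \eqref{D} gives $d\equiv i\tau\theta_Iz+\Ot(N^{-1/2})$, which is (ii). On a
cell $\O\subset B$ the functions $\theta_I,\theta_{I^*}$ are bounded by $1$. By \eqref{D}
the left side of \eqref{key} is therefore congruent to
$\frac{i\tau}2(\theta_Iz-\theta_{I^*}\bar z)+\Ot(N^{-2})$. By Proposition \ref{P1},
$\av{b+e}=\tau z+\Ot(\tau\e^2)$ at the points of $\G$ in the window. So the right side of
\eqref{key} equals $\tau f\im z+\Ot(\tau\e^2)$. This proves (iii).

\smallskip
\emph{Step 5: the lower bound.} Let $\nu=\|f\|+\max\|\varphi_I\|+N^{-1/2}$. The function
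$2t_J$ is the difference of the $\theta_I$ on the two sides of $J$. Hence
$\tau t_J=\Ot(\nu)$, and $\tau m\alpha_J=\Ot(\nu)$ by \eqref{alpha}. Now \eqref{D} shows
that $D=\sum m\beta_J+\Ot(\nu)$, and so $\sum m\beta_J-\bar r=\Ot(\nu)$ on $\G$.

Modulo $\pi$, the spectra of these summands lie in $o(1)$-neighborhoods of the arcs $J$
and $J_+\cup J_-$. These arcs are separated by the components of $E$. Filtering and the
sampling property give $m\beta_J,r=\Ot(\nu)$ on $\R$. Then $m\d\bb=\Ot(\nu)$ on the window
by \eqref{bb}, and $\re m\d\ba=\Ot(\nu)$ by \eqref{aa}. Finally, $\im m\d\ba=\Ot(\nu)$ on
$\Z$ by Step 1. Up to $\Ot(1/N)$, the spectrum of $\im m\d\ba$ lies in an
$o(1)$-neighborhood of $[-\lambda,\lambda]$, and $2\lambda<\pi$. So the bound extends to
$\R$. All numbers in \eqref{X} are thus $\Ot(\nu)$. Therefore $1\lesssim\nu$, which
completes the proof of (i).
\end{proof}

\subsection{Uniqueness}\label{S44}

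\begin{proof}[Proof of Theorem \ref{T1}]
We show that almost surely, for all large $N$, the system (i)--(iii) has no solution.

Choose $H$ so that it contains no cell of $E\setminus B$. This is possible because the
reflections of such cells are not in $E$. Take a regular center in $\G$ and put $F=f^W$.
By \eqref{split} and \eqref{cut}, condition (ii) implies
\begin{equation}\label{u1}
\|\Pi_{\T\setminus U_1}(F-f_0)\|_2\lesssim\e,\qquad
f_0=2\re\sum_I\sum_{\O\subset I\setminus B}\Pi_{\O^1}(\tau\theta_Iz')^W .
\end{equation}
We have used that $F$ is real and that $\tau\theta_I=\Ot(\tau)$ when $I$ meets $B$. In the
same way (iii) implies, for each cell $\O\subset B\cap H$,
\begin{equation}\label{u2}
\|\Pi_{\O^1}\big((F+\theta_I^W)g+F\im z'-y_\O\big)\|_2\lesssim\e,
\end{equation}
where $y_\O=\frac i2(\theta_Iz'-\theta_{I^*}\bar z')^W$. Both estimates survive when the
$\varphi_I$ are replaced by points of the net (S2). For a fixed choice of net points,
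$f_0$ and $y_\O$ do not depend on $g$.

\smallskip
\emph{Step 1: $\|\theta_I\|\le\e^{1/16}$ whenever $I$ meets $B$.} Suppose this fails for
$I_1$. Choose cells $\O_0\subset I_0\cap B$ and $\O_1\subset I_1\cap B$ with
$\O_1\ne\O_0'$, and let $H$ contain both. Place the center as in (S1). It suffices to show
that, for fixed $z'$ and fixed net points with $\theta_{I_0}=0$ and
$|\theta_{I_1}|\ge\e^{1/16}/4$ on $W$, with overwhelming probability no $F=\Ot(1)$
satisfies \eqref{u1} and \eqref{u2}.

Fix an integer $M>\pi/\eta$. Let $\G_M=\frac12+M\Z$ and
$$s(k)=1-\cos\frac{2\pi(k-1/2)}M .$$
This sequence vanishes on $\G_M$, is bounded below elsewhere on $\G$, and has spectrum
$\{0,\pm\pi/M\}$. Let $\mathcal S$ be the set of $F=\Ot(1)$ in $\R^W$ that satisfy
\eqref{u1} and
$$\|\Pi_{\O^2}\,s\big((F+\theta_I^W)g+F\im z'-y_\O\big)\|_2\lesssim\e
\quad\text{for all }\O\subset B\cap H .$$
It contains every solution, and it does not depend on the variables $g_k$, $k\in\G_M$. If
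$F_1,F_2\in\mathcal S$, then $s(F_1-F_2)$ satisfies the hypotheses of Lemma \ref{Lmain}
with the sets $U_2,V_2$ and with $f_0=0$, $\omega=0$, $\epsilon=\e$. So, with overwhelming
probability, all elements of $\mathcal S$ agree off $\G_M$ up to $O(\e^{1/4})$, and
$|g_k|\le\ell$ on $W\setminus\G_M$. This event depends only on the $g_k$ with
$k\notin\G_M$. Condition on these variables. If $\mathcal S$ is not empty, fix
$F_*\in\mathcal S$.

Let $k\in W\cap\G_M$, and let $x_\O$ be the midpoint of $\O$. The sequence
$$k'\mapsto e^{2i(k'-k)x_\O}\sinc\frac{\pi(k'-k)}M$$
belongs to $l^2$ and has spectrum in $\O^1$. It equals $1$ at $k$ and vanishes on the rest
of $\G_M$. Testing \eqref{u2} against it, and replacing $F$ by $F_*$ off $\G_M$, we get
$$(F(k)+\theta_I^W(k))g_k+F(k)\im z'(k)=C_{\O,k}+\Ot(\e^{1/4}),$$
where the number $C_{\O,k}$ is fixed by the conditioning. Subtracting the equations for
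$\O_1$ and $\O_0$ eliminates $F$:
$$\theta_{I_1}^W(k)\,g_k=C_{\O_1,k}-C_{\O_0,k}+\Ot(\e^{1/4}).$$
For at least $cL$ values of $k$ the coefficient of $g_k$ is at least $\e^{1/8}/4$ in
modulus. The corresponding events are independent, and each has probability
$\Ot(\e^{1/8})$. Hence all of them occur with probability at most $e^{-c'L^2}$.

\smallskip
\emph{Step 2: $\|f\|\le\e^{1/64}$.} By Step 1 and (iii),
$\|\Pi_{V_1}(F(g+\im z'))\|_2\lesssim\e^{1/16}$. Together with \eqref{u1}, this allows us
to apply Lemma \ref{Lmain} with $\epsilon=\e^{1/16}$ for every choice of net points. So
$|f|\le\e^{1/64}$ at each regular point of $\G$. Elsewhere $f$ is negligible.

\smallskip
\emph{Step 3.} If $I$ does not meet $B$, then (ii) and Step 2 give
$\varphi_Iz\equiv\Ot(\e^{1/64})$ on the cells of $I$. By Lemma \ref{Lslow} and (S1),
$\|\varphi_I\|\le2\e^{1/256}$.

Altogether $\|f\|+\max\|\varphi_I\|\lesssim\e^{1/256}$, which contradicts (i). By
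Propositions \ref{P1} and \ref{P2}, almost surely the only competitor is $q$ itself.
\end{proof}

\subsection{Non-uniqueness}\label{S45}

Now $E$ contains the two end cells and $|E|<\pi/2$, so that $|B|<|S|$. Let $F$ be the
closure of $[0,\pi]\setminus E$. Under the assumption of Theorem \ref{T2}, almost surely
$\hat q(k)=O(|k|^{-1/2})$ on $\G$. Expanding $q$ in the basis $e^{-2ikx}$, $k\in\G$, we get
$\hat q_j(k)=O(k^{-1/2}\log k)$ for large real $k$. So $q$ by itself produces no bad points.

After subdividing, we may assume that each $J$ has at least two cells, and we can reserve
a cell $\O_0\subset S$ so that $S_0=S\setminus(\O_0\cup\O_0')$ still has $|S_0|>|B|$. Let
$B_n$ be the $n\eta$-neighborhood of $B$, and let $S_n$ be the set of points at distance
at least $n\eta$ from $\T\setminus S_0$. Fix $\eta$ with $|B_2|<|S_3|$. Write
$b_*=\tau z=i\hat q/2k$.

We first use Lemma \ref{Lmain} with the roles of $B$ and $S$ exchanged.

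\begin{lemma}\label{Ldual}
Almost surely, for all large $N$ and all $k_0\in\G\cap[N,2N]$, there are real sequences
$f,y_1,y_2$ such that
$$1_{\{k_0\}}=f\im b_*+y_1+y_2 ,$$
$f$ has spectrum in $S_1$, $y_1$ has spectrum in $\T\setminus B$, and
$$|f|\le N^{3/2+o(1)}\psi,\qquad|y_1|\le N^{o(1)}\psi,\qquad|y_2|\lesssim\e^{1/4}\psi,$$
where $\psi(k)=(1+|k-k_0|/\ell^5)^{-100}$.
\end{lemma}

\begin{proof}
Let $Z=\im z$ near $k_0$ and $Z=0$ elsewhere. Suppose that a real sequence $x$ has spectrum
in $B_1$, $\|x\|_2\le1$ and $\|\Pi_{S_2}(xZ)\|_2\le\e$. Then $x^W$ satisfies the hypotheses
of Lemma \ref{Lmain} with $U=B_2$, $V=S_3$, $f_0=0$, $\omega=0$ and $\epsilon=\e$. So
$|x(k_0)|\le\e^{1/4}$. By homogeneity,
$$|x(k_0)|\le\e^{1/4}\|x\|_2+\e^{-3/4}\|\Pi_{S_2}(xZ)\|_2$$
for all real $x\in l^2$ with spectrum in $B_1$. By the Hahn--Banach theorem,
$1_{\{k_0\}}=f^\circ Z+y_1^\circ+y_2^\circ$, where $\|y_2^\circ\|_2\le\e^{1/4}$,
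$\|f^\circ\|_2\le\e^{-3/4}$, $f^\circ$ has spectrum in $S_2$, and $\Pi_{B_1}y_1^\circ=0$.
Multiply by $\chi_0$, and put $f=\chi_0f^\circ/\tau$ and $y_1=\chi_0y_1^\circ$. The
negligible term $\chi_0f^\circ(Z-\im z)$ goes into $y_2$.
\end{proof}

Fix $q$ with the above properties. Let $\XX$ be the closure, in the norm
$\sup_\R(1+|k|)^{3/4}|\hat w(k)|$, of the real smooth functions $w$ that are supported in
the interior of $F$ and have zero integral over each $J$. This space embeds in $L^2$. It
contains every real $w$ supported in $F$ with zero integrals over the $J$ and with
$\hat w=O(|k|^{-0.79})$, as one sees by contracting and mollifying each $w1_J$.

For $w\in\XX$ and $\ti q=q+w$ define odd sequences on $\G$ by
$$G(w)=k\re(\d b-\d a),\qquad Tw=\re\big((1-\bar b_*)\,i\hat w/2\big),$$
where $a,b$ refer to the whole interval. If $G(w_1)=G(w_2)$, then $q+w_1$ and $q+w_2$ are
isospectral. Indeed, $k^2$ times the difference of their functions $\Delta$ has type at
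most $\pi$, is $O(|k|^{-3/4})$ on $\R$, and vanishes on $\G$ by \eqref{basic}.

Let $\YY$ be the Banach space of pairs $y=(y',y'')$ of real odd sequences on $\G$ such that
$y'$ has spectrum in $F\cup F'$ and
$$\|y\|_\YY=\sup|k|^{4/5}|y'(k)|+\sup|k|^{4/5+3/2}|y''(k)|<\infty .$$
Put $\Sigma y=y'+y''$.

\begin{lemma}\label{Lrem}
We have $G=T+\Sigma\NN$, where $\NN:\XX\to\YY$ is real analytic and has compact
derivatives.
\end{lemma}

\begin{proof}
The integrals $Q_j$ and the constants $\kappa_j$ do not depend on $w$. The intervals $J$
are separated, so $\hat w_J=O(k^{-3/4})$. Uniformly on bounded sets, \eqref{ab} and
\eqref{prod} give, as $k\to\infty$,
$$k\beta_J=\frac{i\hat w_J}2+O(k^{-1}),\qquad
k\,\d b=\sum_J(k-i\kappa_J)\beta_J+O(k^{-5/2}\log k).$$
By \eqref{basic}, $k\re\d a=\re(\bar b_*\,i\hat w/2)+O(k^{-5/2}\log k)$. Hence
$$G(w)-Tw=\re\sum_J\Big((k-i\kappa_J)\beta_J-\frac{i\hat w_J}2\Big)+O(k^{-5/2}\log k).$$
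Each term of the sum is $O(1/k)$ and may have a simple pole at $0$. Remove the pole by
subtracting a multiple of $\hat\phi_J(k)/k$, where $\phi_J\in C_0^\infty(J)$ is a fixed
real function with integral $1$. The corrected term has spectrum in $J$. Let the real part
of the corrected sum be the first component of $\NN(w)$, and let all the rest be the
second.

The same estimates hold for complex $w$, and each coordinate is analytic in $w$. So $\NN$
is analytic as a map into the analog of $\YY$ with exponents $9/10$ and $9/10+3/2$. That
space embeds compactly in $\YY$.
\end{proof}

\begin{lemma}\label{Linv}
There are a bounded operator $\RR:\YY\to\XX$ and a compact operator $K$ on $\YY$ such that
$T\RR=\Sigma(1+K)$ and all functions $\RR y$ vanish on $\O_0$.
\end{lemma}

\begin{proof}
Let $\|y\|_\YY\le1$. Write $y'(k)=\int_0^\pi v(x)\sin2kx\,dx$ with $v(\pi-x)=v(x)$. The
function $v$ is supported in $F\cup F'$. Let $H_F\subset F$ consist of one cell from each
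pair $\O,\O'$ in $F\cup F'$, with $\O_0$ not among them, and put $w_1=-4v1_{H_F}$. Then
$\hat w_1=O(k^{-4/5}\log k)$ and $\re(i\hat w_1/2)=y'$. Consequently
$$y^*=\Sigma y-Tw_1=O(k^{-4/5-3/2}\log^2k).$$

For each large $k_0\in\G$ take the sequence $f=f_{k_0}$ from Lemma \ref{Ldual}, and define
$w_2$ by
$$\hat w_2(k)=-2\sum_{k_0}y^*(k_0)\big(f_{k_0}(k)+f_{k_0}(-k)\big),\qquad k\in\G .$$
Then $w_2$ is real and supported in $S_1$, and $\hat w_2=O(k^{-4/5+o(1)})$ on $\G$, hence
on $\R$. Since $\hat w_2$ is real on $\G$, we have $Tw_2=-\frac12\hat w_2\im b_*$. The
sequence $\im b_*$ is odd, so Lemma \ref{Ldual} gives $Tw_2=y^*-e'-e''$. Here $e'$ has
spectrum in $F\cup F'$, and
$$e'=O(k^{-2}),\qquad e''=O\big(k^{-4/5-3/2}e^{-c(\log k)^{2/3}}\big).$$
The finitely many omitted values of $k_0$ are included in $e''$. These bounds show that
the linear map $y\mapsto(e',e'')$ is compact on $\YY$.

Finally, subtract from $w_1+w_2$ multiples of fixed smooth functions supported in the sets
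$J\setminus\O_0$, so that all integrals over the $J$ vanish. Call the result $\RR y$. Since
$T$ maps smooth functions to rapidly decreasing sequences, this changes $K$ by an operator
of finite rank.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\mathcal U$ be the set of potentials determined by $E$. We claim that there is a real
analytic function $\Phi\not\equiv0$ on a ball about $0$ in $\XX$ such that
\begin{equation}\label{zero}
q+w_0\in\mathcal U\quad\Longrightarrow\quad\Phi(w_0)=0 .
\end{equation}

Choose a space $\mathcal V\subset\XX$ of smooth functions supported in $\O_0$, of finite
dimension $n>\dim\ker(1+K)$. Define $\Psi_{w_0}:\YY\times\mathcal V\to\YY$ by
$$\Psi_{w_0}(y,v)=(1+K)y+(0,Tv)+\NN(w_0+\RR y+v)-\NN(w_0).$$
By Lemmas \ref{Lrem} and \ref{Linv}, $\Sigma\Psi_{w_0}(y,v)=G(w_0+\RR y+v)-G(w_0)$. The
derivative of $\Psi_{w_0}$ at $(y,v)$ is a Fredholm operator $\mathcal A(w)$ of index $n$.
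It depends only on $w=w_0+\RR y+v$, and it does so analytically. For small $w$, the corank
of $\mathcal A(w)$ equals that of a finite matrix analytic in $w$, namely a Schur
complement. Let $\Phi$ be a minor of this matrix of the largest order that does not vanish
identically, or $\Phi=1$ if there is none.

If $\Phi(w_0)\ne0$, then the corank is constant near $w_0$. By the constant rank theorem,
the zeros of $\Psi_{w_0}$ near the origin form a manifold of dimension at least $n$. A zero
with $\RR y+v=0$ has $v=0$, by comparison of supports, and then $y\in\ker(1+K)$. Hence
there is a zero with $\RR y+v\ne0$. It produces a different potential that is isospectral
to $q+w_0$ and equal to it on $E$. This proves \eqref{zero}.

The complement of $\mathcal U$ is a projection of a Borel set, so $\mathcal U$ is
measurable. Suppose that $\mu(\mathcal U)>0$. Fix a countable dense set of smooth,
compactly supported functions $v\in\XX$. Each of them lies in the Cameron--Martin space of
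$\mu$. So the conditional measures of $\mu$ on lines parallel to $v$ are equivalent to
Lebesgue measure. Therefore almost every $q\in\mathcal U$ has the property that, for each
of these $v$, the set $\{t:q+tv\in\mathcal U\}$ accumulates at $0$. Take such a $q$ for
which \eqref{zero} holds, and take $v$ in the ball with $\Phi(v)\ne0$. The analytic
function $t\mapsto\Phi(tv)$ has isolated zeros on $[-1,1]$, and we have a contradiction.
\end{proof}

\section{Examples and open problems}\label{S5}

\subsection{The exceptional potentials}

Neither theorem holds for all $q$. The example of \cite{GS} gives potentials that are not
determined by $[0,a]\cup[\pi-a,\pi]$, for any $a<\pi/2$. In the other direction, by
\cite{MP} an even potential is determined by the same set for every $a>0$. Our results
show that both phenomena are exceptional. For almost every operator, the three-interval
problem with unknown interval $(a,b)$ has a unique solution if $b-a<\pi/2$, and more than
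one if $b-a>\pi/2$, wherever that interval lies.

\subsection{Problem 1: the borderline case}

Which finite unions of intervals with $|E|=\pi/2$ determine almost every $q$? The set
$[0,\pi/2]$ does, by \cite{HL}. Lemma \ref{Lmain} needs a strict inequality and gives no
information here. Sets whose interior has measure at most $\pi/2$ and whose closure has
measure at least $\pi/2$ also remain open in general.

\subsection{Problem 2: a part of the spectrum}

Suppose that only the eigenvalues with indices in a set of density $d$ are given. For
$E=[0,a]$ the critical value is $d=2(1-|E|/\pi)$, see \cite{GS,Hor}. Is it the same for a
general set and almost every $q$? Our proof uses the whole spectrum, in order to compare
the two functions $\Delta$ on $\G$.

\subsection{Problem 3: smoother potentials}

The series \eqref{rand} has nearly the least regularity possible in $L^2$. We used this to
make the coefficients of any competitor comparable with those of $q$ away from the bad
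points. It would be interesting to prove the two theorems for Brownian motion and for
smooth Gaussian potentials, and to remove the condition on $q_0$ from Theorem \ref{T2}.

\end{document}
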